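\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ls}{\mathcal L^s}
\newcommand{\Lu}{\mathcal L^u}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}

\title{Building Anosov flows by regluing:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cut a flow on a closed $3$-manifold along finitely many transverse tori and Birkhoff annuli, and suppose that the uncut orbits form a hyperbolic set. We give a necessary and sufficient condition for the pieces to be reglued into an Anosov flow, with no change of the vector field on them. In particular:
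\begin{enumerate}
\item Paulet's gluing theorem for blocks with periodic orbits on their boundary holds without perturbing the blocks;
\item the filling hypothesis can be dropped for such blocks: when each complementary annulus of one lamination is traversed by the other, a twisting condition on these annuli is the only further obstruction;
\item the gluing surfaces may share periodic orbits, and the laminations need not be strongly transverse.
\end{enumerate}
\end{abstract}

\section{Introduction}
\subsection{Context and purpose}

Many Anosov flows on $3$-manifolds are assembled from pieces. Early examples are due to Franks and Williams \cite{FW} and to Bonatti and Langevin \cite{BL}. Barbot \cite{Ba}, and Barbot and Fenley \cite{BF}, extended the latter to large families on graph manifolds.

B\'eguin, Bonatti and Yu \cite{BBY} turned these examples into a method. Their pieces are \emph{hyperbolic plugs}: compact manifolds with a vector field $X$, transverse to the boundary, whose maximal invariant set is hyperbolic. The invariant manifolds of this set draw laminations on the boundary. Their main theorem \cite[Theorem 1.5]{BBY} produces an Anosov flow from a gluing map which makes these laminations strongly transverse. It has three restrictions: the laminations must be \emph{filling} (their complementary regions are strips), the plug must contain no attractor or repeller, and $X$ has to be perturbed. They ask whether $X$ can be kept \cite[Question 1.4]{BBY}.

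Two later theorems improve on this one. Paulet \cite{Pa} allows attractors and repellers, and she allows the boundary to contain periodic orbits, as the tori of the Barbot--Fenley decomposition generally do. Her \emph{building blocks} still have filling laminations, and they are perturbed. Hozoori \cite{Ho} keeps $X$ fixed, by contact geometric methods, for plugs with transverse boundary and filling laminations. See \cite{PS} for another contact geometric construction, and \cite{BY,BP} for the uniqueness of the resulting flows.

We prove a gluing theorem which allows periodic orbits on the boundary, keeps the vector field, and assumes neither filling nor strong transversality. Its hypothesis is also necessary.

\subsection{Cutting surfaces}

Everything is $C^\infty$ unless another regularity is specified. We start from the glued object: a non-singular vector field $Z$ on a closed $3$-manifold $M$, with the surface along which the gluing was made.

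\begin{definition}
A \emph{cutting surface} for $Z$ is the interior $\Sigma$ of a compact surface mapped into $M$, such that:
\begin{enumerate}
\item $\Sigma$ is embedded and transverse to $Z$, and the boundary is mapped onto a union $\partial\Sigma$ of periodic orbits disjoint from $\Sigma$;
\item the union $\Lambda$ of the orbits which miss $\Sigma$ is a hyperbolic set with one-dimensional stable and unstable bundles;
\item each end of $\Sigma$ lies in a quadrant of the corresponding orbit of $\partial\Sigma$, and no quadrant contains two ends.
\end{enumerate}
\end{definition}

A quadrant is a component of the complement of the local invariant manifolds in a tubular neighbourhood. The ends of $\Sigma$ are called \emph{cusps}. A glued hyperbolic plug has a closed cutting surface. For a glued building block, $\Sigma$ is the image of the boundary minus its periodic orbits. We also allow several surfaces to share a periodic orbit, as the weakly embedded tori of \cite{BF} may do.

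Let $\Theta$ be the first return map to $\Sigma$, and set
\[
\Ls=\Sigma\setminus\dom\Theta,\qquad \Lu=\Sigma\setminus\im\Theta .
\]
These are the entrance and exit laminations. We always assume that every closed component of $\Sigma$ meets $\Ls$, and hence also $\Lu$. This discards only the pieces on which the flow is a product.

Let $\psi$ be a diffeomorphism with compact support in $\dom\Theta$, isotopic to the identity among such diffeomorphisms. Cutting along $\Sigma$ and gluing back by $\psi$ gives a flow with return map $\Theta\circ\psi$, which we call a \emph{regluing} of $Z$. It can be realized on $M$ by changing $Z$ only in a thin flow box. The sets $\Lambda,\Ls,\Lu$ are unchanged. In terms of pieces, the vector field is kept and the gluing map is isotoped, preserving the pattern formed by the two laminations.

\subsection{The gluing theorem}

A component of $\dom\Theta$ is a \emph{strip} if it is simply connected, and a \emph{ring} otherwise. There are no rings when the laminations are filling.

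A \emph{transverse pair} consists of two continuous transverse line fields $E^s,E^u$ on $\Sigma$, tangent to $\Ls$ and $\Lu$ respectively. Viewed in $N=TM/\R Z$, they must extend continuously to $\partial\Sigma$ by the stable and unstable bundles. When there are rings, we take $M$ orientable and require both fields to be uniquely integrable. Rings are then annuli (Lemma~\ref{l.rings}).

An arc \emph{traverses} an open annulus if it joins its two ends. A ring $A$ is
\begin{itemize}
\item \emph{traversed} if an arc $\alpha$ of $\Lu$ traverses $A$ and an arc $\alpha'$ of $\Ls$ traverses $\Theta(A)$;
\item \emph{twisted} if moreover, in the universal cover of $\Theta(A)$, a lift of $\Theta(\alpha)$ meets every lift of $\alpha'$;
\item \emph{foliated} if $\Theta|_A$ preserves $E^s$ and $E^u$.
\end{itemize}
Twisting means that the two ends of $\Theta(\alpha)$ spiral in opposite directions, as in the example of \cite{BL}.

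\begin{definition}\label{d.adm}
The vector field $Z$ is \emph{admissible} along $\Sigma$ if there is a transverse pair such that:
\begin{enumerate}
\item[(a)] each ring $A$ is either foliated, or twisted with $A$ and $\Theta(A)$ relatively compact in $\Sigma$;
\item[(b)] for some $n_0$, all components of $\dom\Theta^{n_0}$ are simply connected.
\end{enumerate}
\end{definition}

No expansion is required, and the behaviour of $\Theta$ on the strips is unrestricted.

\begin{theorem}\label{t.main}
Let $\Sigma$ be a cutting surface for $Z$. If there are rings, assume that $M$ is orientable.
\begin{enumerate}
\item If $Z$ is admissible along $\Sigma$, then some regluing of $Z$ is Anosov.
\item If $Z$ is Anosov, then it is admissible along $\Sigma$.
\end{enumerate}
Thus $Z$ has an Anosov regluing if and only if it has an admissible one.
\end{theorem}

The proof follows the plan of \cite{BBY}: the return map is very hyperbolic near the laminations, and this hyperbolicity has to be spread. We spread it differently. We write the return map in cross form, an implicit representation which goes back to Shilnikov (see also \cite{PY}). Hyperbolicity then means that two independent monotone functions have small derivatives, and this is obtained by averaging. A suitable complete metric on $\Sigma$ lets the same argument run in the cusps.

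\subsection{Applications}

\subsubsection{Filled blocks}

The first consequence answers \cite[Question 1.4]{BBY} in the setting of \cite{Pa}. The case without periodic orbits on the boundary is due to Hozoori \cite{Ho}.

\begin{corollary}\label{c.filled}
Let $(P,X)$ be a filled building block. Let $\varphi$ be a strongly quasi-transverse gluing map for which $X$ induces a smooth vector field on $P/\varphi$. Then $\varphi$ is isotopic, through such maps, to a gluing map for which the same $X$ induces an Anosov flow.
\end{corollary}

Some compatibility between $X$ and $\varphi$ is unavoidable here, since boundary orbits which are identified must have equal multipliers.

\subsubsection{Blocks which are not filled}

A transverse pair is \emph{of class $C^1$} if it extends to a pair of $C^1$ subbundles of $N$ near $\Sigma\cup\partial\Sigma$. In the next statement rings may end at cusps, and both conditions are invariant under regluing.

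\begin{theorem}\label{t.traversed}
Assume that $M$ is orientable and that every ring is a traversed annulus. Then $Z$ has an Anosov regluing if and only if there is a transverse pair of class $C^1$ and every ring is twisted.
\end{theorem}

Rings fail to be traversed when, for example, an essential annulus misses both laminations. Theorem~\ref{t.main} covers that case, but it asks for foliations which are preserved on finitely many annuli. We do not reduce this to a combinatorial test.

\part{Proof of Theorem~\ref{t.main}}

\section{Preliminaries on the return map}

We identify the tangent planes of $\Sigma$ with fibres of $N$. For $v\in N$, we write $|v|$ for its norm and $v(t)$ for its image under the linear Poincar\'e flow. The letters $c,C$ denote positive constants. A point \emph{tends to infinity} in an open set if it leaves every compact subset of that set. Each statement has a counterpart for $-Z$, which we use freely.

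\subsection{Cusps and metrics}

Near an orbit of $\partial\Sigma$, after a time change and possibly on a double cover, choose coordinates in which
\[
Z=\partial_\theta-\nu a\,(1+O(|a|+|b|))\,\partial_a+\mu b\,(1+O(|a|+|b|))\,\partial_b,\qquad \mu,\nu>0 .
\]
Each orbit passing close to the periodic orbit in the quadrant $a,b>0$ crosses the annulus $\{a=b\}$ once. A cusp in this quadrant projects along the flow to a covering of the end of this annulus. The covering has one sheet, since the flow orders the sheets. Sliding $\Sigma$ along the flow, we may therefore assume that each cusp is of the form $\{a=b=r\}$.

Put $h=-\log r$. Choose metrics $g_0$ and $g$ on $\Sigma$ such that, in the cusps,
\[
g_0=dh^2+d\theta^2,\qquad g=h^{-2}g_0 .
\]
Both are complete. Their norms are denoted $|\cdot|_0$ and $\|\cdot\|$. Lengths and angles refer to $g$ unless otherwise stated. Up to bounded factors, in a cusp,
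\[
|v|\asymp r\,|v|_0=rh\,\|v\| .
\]
The stable and unstable directions of the periodic orbit correspond to $dh=-\mu\,d\theta$ and $dh=\nu\,d\theta$. A transverse pair converges to these two directions.

\subsection{The laminations}

\begin{lemma}\label{l.lam}
The set $\Ls$ is a lamination by traces of stable manifolds. Its tangent lines converge to the stable direction in each cusp. Each closed leaf is isolated among closed leaves.
\end{lemma}

\begin{proof}
The set $\dom\Theta$ is open, because $\Sigma$ is transverse and $\partial\Sigma$ is invariant. The forward orbit of $p\in\Ls$ accumulates only on $\Lambda$. So $p$ has a local stable manifold, which depends continuously on $p\in\Ls\cup\partial\Sigma$.

Let $q\in\Sigma$ be close to $p$ on this manifold. Its orbit shadows that of $p$, so it does not return to a given compact part of $\Sigma$. Near $\partial\Sigma$, the two orbits pass through the same quadrants: the sign of $a$ is determined on entering the coordinate neighbourhood, and $b$ cannot change sign along a local stable manifold. So the orbit of $q$ crosses no cusp either, and $q\in\Ls$.

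Finally, a closed leaf lies in the stable manifold of a periodic orbit, so its holonomy or the inverse of its holonomy is a contraction.
\end{proof}

\subsection{The return map near infinity}

Fix a transverse pair. For $\beta>0$, let $\mathcal C_\beta$ be the set of vectors making an angle at least $\beta$ with $E^s$.

\begin{lemma}\label{l.inf}
Let $v\in\mathcal C_\beta$ be a non-zero vector at $p\in\Sigma$.
\begin{enumerate}
\item As $p$ tends to infinity in $\dom\Theta$, uniformly in $v$, the ratio $\|D\Theta v\|/\|v\|$ tends to infinity and the angle between $D\Theta v$ and $E^u$ tends to $0$.
\item If a $C^1$ arc tangent to $\mathcal C_\beta$ has its interior in $\dom\Theta$ and an endpoint on $\Ls$, then this end of its image has infinite length.
\item We have $\sup_{t\ge0}|v(t)|\ge c\|v\|$, where $c$ depends only on $\beta$. If $p\in\Ls$, the supremum is infinite.
\end{enumerate}
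\end{lemma}

\begin{proof}
Choose a neighbourhood $V$ of $\Lambda$ with an unstable cone field, invariant and exponentially expanded along orbit segments in $V$. A segment which does not cross $\Sigma$ lies in $V$ except for a bounded time at each end. Otherwise, a limit of such segments would be an orbit outside $\Lambda$ missing $\Sigma$.

At points of the compact set $\Ls\cup\partial\Sigma$, the vectors of $\mathcal C_\beta$ are uniformly transverse to the stable direction. They enter the interior of the unstable cones in bounded time. The same holds at nearby points. As $p$ tends to infinity in $\dom\Theta$, its return time $\tau$ tends to infinity, and we get, for some $\kappa>0$,
\begin{equation}\label{e.growth}
|v(t')|\ge c\,e^{\kappa(t'-t)}|v(t)|\qquad(0\le t\le t'\le\tau).
\end{equation}
This also holds for $p\in\Ls$, with $\tau=\infty$. A limit of the directions $D\Theta v$ is a direction at a point of $\Lu\cup\partial\Sigma$ whose backward iterates eventually stay in the unstable cones. It is therefore the unstable direction.

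Suppose that $p$ is deep in a cusp, at $a=b=r$. Until the time $t_1$ at which its orbit leaves a fixed small coordinate neighbourhood, both $b(t)/r$ and $|v(t)|/|v|$ are comparable to $e^{\mu t}$. Indeed, the error terms are $O(|a|+|b|)$, whose integral along the passage is bounded. Hence
\begin{equation}\label{e.cusp}
|v(t_1)|\ge c|v|/r\ge c\,h\|v\| .
\end{equation}
This gives item 3. Since $\|\cdot\|\ge c|\cdot|$, inequalities \eqref{e.growth} and \eqref{e.cusp} give $\|D\Theta v\|\ge ch\|v\|$ deep in the cusps. Elsewhere, \eqref{e.growth} gives $\|D\Theta v\|\ge ce^{\kappa\tau}\|v\|$. Item 1 follows.

For item 2, take a $1$-form $\omega$ with $\omega(Z)=1$. The derivative of $\omega(DZ^tv)$ is $d\omega(Z,DZ^tv)=O(|v(t)|)$. Since $D\Theta v=DZ^\tau v+d\tau(v)Z$, integration and \eqref{e.growth} yield
\[
|d\tau(v)|\le C\,(|v|_0+|D\Theta v|_0).
\]
If the image had finite length, it would be relatively compact and of finite $g_0$-length. Then $\tau$ would be bounded along the arc, which is false.
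\end{proof}

\subsection{Rings}

In this subsection $M$ is orientable and the pair is uniquely integrable. By the Poincar\'e--Hopf theorem, the components of $\Sigma$ are tori and annuli. A closed leaf of $E^s$ and a homotopic closed leaf of $E^u$ are disjoint, for otherwise they would bound a bigon.

\begin{lemma}\label{l.rings}
Let $L$ be a closed union of leaves of $E^s$ which meets every closed component of $\Sigma$. Each component of $\Sigma\setminus L$ which is not simply connected is an essential annulus. Each of its ends is a cusp or a closed leaf in $L$. There are finitely many rings.
\end{lemma}

\begin{proof}
Let $\gamma$ be a simple closed curve which is not contractible in such a component $B$. By the Poincar\'e--Bendixson theorem no leaf lies in a disc, so $\gamma$ is essential in $\Sigma$. The closed leaves of $L$ in that component of $\Sigma$ are parallel to $\gamma$. The same theorem shows that there is at least one if the component is a torus.

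Let $A$ be the annulus around $\gamma$ cut out by these leaves. A leaf of $L$ in $A$ would stay on one side of $\gamma$, so both its halves would tend to the same end of $A$. It would cross a closed transversal near that end twice, in opposite directions, and cut off a disc. This contradicts the Poincar\'e--Hopf theorem. Thus $B=A$.

Closed leaves stay out of the deep part of the cusps, and a limit of closed leaves is closed. By Lemma~\ref{l.lam}, $\Ls$ has finitely many closed leaves. So there are finitely many rings.
\end{proof}

\begin{lemma}\label{l.spiral}
Let $A$ be a traversed ring. Near each end, $\Theta(\alpha)$ crosses $\alpha'$ infinitely often, always in the same direction. Being twisted is invariant under regluing. If $\Theta(\alpha)$ is transverse to $E^s$, then $A$ is twisted.
\end{lemma}

\begin{proof}
Each end of $\Theta(\alpha)$ has infinite length. This is Lemma~\ref{l.inf}(2) if the end of $\alpha$ is on $\Ls$, and it follows from completeness and Lemma~\ref{l.inf}(1) if the end is in a cusp. Moreover, $\Theta(\alpha)$ is asymptotically tangent to $E^u$ and tends to a closed leaf of $\Lu$ or to a cusp. The first assertion follows.

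The lifts of $\alpha'$ are indexed by $\Z$, and each end of a lift of $\Theta(\alpha)$ goes to $+\infty$ or $-\infty$ in this order. The ring is twisted exactly when the two signs differ. A compactly supported change does not affect these signs. If they agree, the lift meets some lift of $\alpha'$ twice. This is impossible for a curve transverse to a foliation of the plane.
\end{proof}

\section{Coordinates on strips and annuli}

Assume that $Z$ is admissible. Let $B\subset\dom\Theta$ be a strip or an annulus. A \emph{chart} of $B$ is a $C^1$ diffeomorphism $(\zeta,y)$ onto $(0,1)\times\R$ or $(0,1)\times\R/\Z$ such that:
\begin{itemize}
\item $g$ is uniformly comparable to $w(y)^2d\zeta^2+dy^2$, for some positive continuous function $w$;
\item the angle between $H^s=\ker d\zeta$ and $E^s$ tends to $0$ at infinity in $B$.
\end{itemize}
Charts $(x,\eta)$ of subsets of $\im\Theta$ are defined symmetrically, with model metric $dx^2+w'(x)^2d\eta^2$ and $H^u=\ker d\eta$.

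\subsection{Charts of strips}

\begin{lemma}\label{l.strip}
For every $\delta>0$, every strip $B$ has a chart in which $H^s$ is everywhere $\delta$-close to $E^s$. The curves $y=\mathrm{const}$ are arcs ending transversally on $\Ls$.
\end{lemma}

\begin{proof}
Let $F$ be a smooth line field transverse to $E^s$ and equal to $\{dh=\nu\,d\theta\}$ deep in the cusps. We claim that the leaves of $F$ in $B$ have bounded $g_0$-length.

A circle around a cusp is not contractible, by the Poincar\'e--Hopf theorem. So a leaf of $\Ls$ spirals into each cusp which $B$ enters arbitrarily deeply, and it cuts every long $F$-arc there. Also, by transversality, an $F$-leaf which comes close to $\Ls$ soon meets it. Hence the middle parts of long $F$-arcs in $B$ stay in a fixed compact subset of the plane $B$. The claim follows from the Poincar\'e--Bendixson theorem.

The completion of $B$ is thus a product of an interval and a complete boundary leaf. Let $y\in\R$ be arc length on this leaf, extended to be constant on the $F$-arcs. Along these arcs, the holonomy of $F$ and the ratio $g/g_0$ vary by bounded factors. So $\|dy\|$ is bounded above and below. Let $w(y)$ be the length of the arc. Let $\zeta_0\in(0,1)$ be the fraction of its $g_0$-length measured from the boundary leaf.

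We check that $\ker d\zeta_0$ is asymptotic to $E^s$. For bounded $y$ this holds because $\zeta_0$ is $C^1$ up to the boundary. As $|y|\to\infty$, the midpoints of the arcs tend to infinity in $B$, so the arcs become short or go deep into cusps. In a flow box of $F$ parametrized by $g_0$-length, the slope of a level curve of $\zeta_0$ is a convex combination of the slopes of the two boundary leaves. In both cases these are close to the slope of $E^s$. It follows that $(\zeta_0,y)$ is a chart.

Write $E^s$ as $\{d\zeta_0=m\,dy\}$. Choose $m_1$, smooth and compactly supported in these coordinates, such that $\{d\zeta_0=m_1\,dy\}$ is everywhere $\delta$-close to $E^s$. Let $\zeta$ be the first integral of this field which equals $\zeta_0$ for $y\ll0$. Then $\partial\zeta/\partial\zeta_0$ is bounded above and below, and $(\zeta,y)$ is the required chart.
\end{proof}

\subsection{Strong annuli and neutral segments}

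The rest of this section is only needed if there are rings. Call a component of $\Sigma$ \emph{crossed} if it contains a ring and the image of a ring which are not homotopic. It is then a torus. In it, every ring is traversed by a closed leaf of $\Lu$, and every image of a ring by a closed leaf of $\Ls$.

In a component which is not crossed, a ring and an image have disjoint boundary leaves. They intersect in essential annuli which miss both laminations. Therefore:
\begin{itemize}
\item[$(*)$] if a ring $A_2$ meets the image of a ring $A_1$ in a component which is not crossed, then neither $A_1$ nor $A_2$ is traversed.
\end{itemize}
A \emph{ring segment} is a sequence $p_0,\dots,p_k$ with $p_{i+1}=\Theta(p_i)$ and $p_i$ in a ring $A_i$ for $i<k$.

\begin{lemma}\label{l.chain}
Consider a ring segment with $k\ge2$ such that $p_1,\dots,p_{k-1}$ lie in components which are not crossed. Then every $A_i$ is foliated. The component $B$ of $\dom\Theta^k$ containing $p_0$ is an essential annulus whose ends are cusps or closed leaves of $E^s$. The ends of $\Theta^k(B)$ are cusps or closed leaves of $E^u$. Moreover $k<n_0$, and only finitely many annuli $B$ arise in this way.
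\end{lemma}

\begin{proof}
The rings are foliated by $(*)$ and condition (a). Let $K_j$ be the component of $\im\Theta^j$ containing $p_j$. We show by induction that it is an essential annulus whose ends are cusps or closed leaves of $E^u$. This holds for $K_1=\Theta(A_0)$.

The component $D$ of $K_j\cap A_j$ containing $p_j$ is an essential annulus, since the boundary leaves are homotopic and hence disjoint. Each end of $D$ is an end of $A_j$ or a closed leaf of $E^u$ inside $A_j$. As $A_j$ is foliated, $K_{j+1}=\Theta(D)$ has the stated form. The assertion about $B$ is symmetric. Condition (b) gives $k<n_0$, and each step of the induction involves finitely many choices.
\end{proof}

A \emph{strong annulus} is one of the following:
\begin{enumerate}
\item a twisted ring $B$ with $B$ and $\Theta(B)$ relatively compact; we then set $T=\Theta|_B$;
\item an annulus $B$ from Lemma~\ref{l.chain} such that $B$ and $\Theta^k(B)$ lie in crossed components; we then set $T=\Theta^k|_B$.
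\end{enumerate}
There are finitely many. By $(*)$, they are pairwise disjoint and disjoint from the intermediate annuli $\Theta^j(B)$, $0<j<k$. The same is true of their images $T(B)$.

On foliated rings, $D\Theta$ is diagonal in the splitting $E^u\oplus E^s$. By Lemma~\ref{l.inf}(1) and compactness, its entries $d^u,d^s$ satisfy
\begin{equation}\label{e.diag}
|d^u|\ge c,\qquad |d^s|\le C .
\end{equation}
If $p$ tends to infinity in a strong annulus of the second kind, one of its first $k$ iterates tends to infinity in $\dom\Theta$. With \eqref{e.diag}, this shows that items 1 and 2 of Lemma~\ref{l.inf} hold for $T$ and $T^{-1}$. Hence Lemma~\ref{l.spiral} holds for $T$ too. Since $T$ preserves $E^u$, it is twisted in the same sense as a ring.

A \emph{strong passage} is a piece of a $\Theta$-orbit going from a point $p$ of a strong annulus to $T(p)$, or from a point $p$ of a strip to $\Theta(p)$. A \emph{neutral segment} is a ring segment, possibly of length $0$, none of whose steps belongs to a strong passage. Its steps take place in foliated rings.

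\begin{lemma}\label{l.neutral}
A neutral segment has length at most $2n_0$. If its length is positive, it cannot both start in the image of a strong annulus and end in a strong annulus.
\end{lemma}

\begin{proof}
The segment has at most one point in crossed components. Indeed, two successive such points would bound a strong passage. This is the definition if they are at least two steps apart. If they are one step apart, the ring is traversed, so it is twisted by (a) and Lemma~\ref{l.spiral}. Lemma~\ref{l.chain} now bounds the length. In the excluded situation, $(*)$ or the definition of the second kind would put both endpoints in crossed components.
\end{proof}

\subsection{Charts of strong annuli}

The next lemma is a standard construction of Lyapunov functions; compare \cite{FS}.

\begin{lemma}\label{l.lyap}
Let $E$ be a continuous, uniquely integrable line field on a compact annulus, transverse to the boundary. Assume that one of its leaves joins the two boundary circles. Then there is a $C^1$ submersion $\zeta$ onto $[0,1]$, equal to $0$ and $1$ on these circles, whose level curves are transverse to $E$.
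\end{lemma}

\begin{proof}
Use coordinates $(t,\theta)\in[0,1]\times S^1$. Direct $E$ by a vector field $V$ with $dt(V)>0$ on the boundary. A closed leaf would meet the given leaf, so by the Poincar\'e--Bendixson theorem all orbits leave the annulus. Extend $V$ to a slightly larger open annulus, keeping these properties.

By the Arzel\`a--Ascoli theorem, there is $\delta>0$ such that the piecewise $C^1$ curves with $|\gamma'-V(\gamma)|<\delta$ have bounded duration. Let $f(p)$ be the supremum of the durations of those ending at $p$. This function is bounded and lower semicontinuous. It satisfies $f(p+sv)\ge f(p)+s$ for $|v-V(p)|<\delta/2$ and small $s>0$. Convolution with a narrow kernel, followed by rescaling, gives a smooth $f_1$ with $df_1(V)>0$ and $0<f_1<1$.

Choose a non-decreasing function $\chi$ with $\chi(0)=0$ and $\chi'(0)>0$, equal to $1$ outside an interval so short that $dt(V)>0$ on the corresponding collars. Then $\zeta=1-\chi(1-t)\,(1-\chi(t)f_1)$ satisfies $d\zeta(V)>0$ and has the required boundary values.
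\end{proof}

Apply this lemma to $E^u$ on the completion of each strong annulus $B$. We get a chart with $w=1$ and $H^s$ transverse to $E^u$. Let $\widehat E^s$ be equal to $H^s$ on the strong annuli and to $E^s$ elsewhere. This field is continuous, uniquely integrable, tangent to $\Ls$ and transverse to $E^u$.

Next apply the lemma to $\widehat E^s$ on each $T(B)$. We get charts with $H^u$ transverse to $\widehat E^s$. Let $\widehat E^u$ be equal to $H^u$ on these images and to $E^u$ elsewhere. If there are no rings, set $\widehat E^s=E^s$ and $\widehat E^u=E^u$.

\begin{lemma}\label{l.loss}
There are $\beta,c_0>0$ with the following property. If a vector at the start of a neutral segment is $\beta$-close to $\widehat E^u$, then its image at the end makes an angle at least $\beta$ with $\widehat E^s$, and its norm is multiplied by at least $c_0$. The symmetric statement holds backwards.
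\end{lemma}

\begin{proof}
For length $0$ this is uniform transversality. Otherwise $\widehat E^s=E^s$ at the start, so the vector is uniformly transverse to $E^s$. By \eqref{e.diag} and the bound on the length, its norm shrinks by at most a bounded factor. Its slope $|v^s|/|v^u|$ grows by at most a bounded factor.

By Lemma~\ref{l.neutral} there are two cases. If $\widehat E^u=E^u$ at the start, the image is close to $E^u$, which is uniformly transverse to $\widehat E^s$. If not, $\widehat E^s=E^s$ at the end, and the image has bounded slope. The backward statement is proved in the same way.
\end{proof}

\section{Averaging the return map and proof of sufficiency}

\subsection{Reduction to one strip or annulus}

A map is \emph{$(\beta,\lambda)$-hyperbolic} for line fields $H^s,H^u$ if it expands by at least $\lambda$ every vector making an angle at least $\beta$ with $H^s$, sends it $\beta$-close to $H^u$, and its inverse has the symmetric property.

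\begin{proposition}\label{p.band}
Let $T:B\to B'$ be the restriction of $\Theta$ to a strip, or the map attached to a strong annulus. Equip $B$ and $B'$ with the charts constructed above. For all $\beta,\lambda>0$ there is a smooth diffeomorphism $\psi$ of $B$, compactly supported and isotopic to the identity with compact support, such that $T\circ\psi$ is $(\beta,\lambda)$-hyperbolic for $H^s,H^u$.
\end{proposition}

We also use two classical results. First, suppose that a linear flow on a vector bundle over a compact base has no non-zero bounded orbit. Then it is hyperbolic over every minimal set, and it is hyperbolic over the whole base if the stable dimension is the same over all minimal sets \cite{SS}. Second, a non-singular flow on a closed manifold is Anosov if its linear Poincar\'e flow is hyperbolic \cite{Do}.

\begin{proof}[Proof of Theorem~\ref{t.main}(1), assuming Proposition~\ref{p.band}]
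Take $\beta,c_0$ from Lemma~\ref{l.loss}, and put $\lambda=2/c_0$. By Lemma~\ref{l.inf}(1), $\Theta$ is $(\beta,\lambda)$-hyperbolic for $E^s,E^u$ outside a compact subset of $\dom\Theta$. This compact set meets finitely many strips. On these strips and their images, take charts from Lemma~\ref{l.strip} with $\delta=\beta/2$. Apply the proposition, with constants $(\beta/2,\lambda)$, to these strips and to all strong annuli.

The resulting diffeomorphisms have disjoint supports, which miss the intermediate annuli. Their product defines a regluing. Every strong passage of the new flow is $(\beta,\lambda)$-hyperbolic for $\widehat E^s,\widehat E^u$, and the neutral segments are unchanged. The intersections of any orbit with $\Sigma$ split into strong passages and neutral segments.

Let $v\ne0$ be a normal vector along an orbit which meets $\Sigma$. Choose a maximal neutral segment of this orbit. By Lemma~\ref{l.loss}, either $v$ makes an angle at least $\beta$ with $\widehat E^s$ at its end, or $v$ makes an angle at least $\beta$ with $\widehat E^u$ at its start. By symmetry, assume the former.

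Each subsequent strong passage, together with the neutral segment after it, at least doubles $\|v\|$ and restores this angle condition. Either we reach a point of $\Ls$, or $\|v\|$ tends to infinity. In both cases $|v(t)|$ is unbounded for $t\ge0$, by Lemma~\ref{l.inf}(3) applied to the new flow.

Orbits in $\Lambda$ are hyperbolic, so there is no non-zero bounded normal vector. The argument also shows that every orbit carries a vector which is unbounded in the future and one which is unbounded in the past. Hence the stable dimension is $1$ over every minimal set, and the new flow is Anosov.
\end{proof}

\subsection{Cross form}

Let $B=(0,1)\times Y$ and $B'=Y\times(0,1)$, where $Y=\R$ or $\R/\Z$, with coordinates $(\zeta,y)$ and $(x,\eta)$. Let $T:B\to B'$ be a $C^1$ diffeomorphism. In the annular case, orient $x$ so that a lift of $T$ commutes with the unit translations, and work with that lift. Put $X=x\circ T$. Let $\Pi=\R^2$ in the first case, and $\Pi=\R^2/\Z(1,1)$ in the second.

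We say that $T$ is \emph{in cross form} if
\begin{equation}\label{e.cross}
T(\zeta(x,y),y)=(x,\eta(x,y)),
\end{equation}
where $\zeta,\eta$ are $C^1$ functions on $\Pi$ such that all the maps $x\mapsto\zeta(x,y)$ and $y\mapsto\eta(x,y)$ are diffeomorphisms from $\R$ onto $(0,1)$. Conversely, any two such functions define a diffeomorphism by \eqref{e.cross}. They can be chosen independently of each other.

\begin{lemma}\label{l.cross}
Assume that $\partial_\zeta X\ne0$ outside a compact set. Assume also that, on each curve $y=\mathrm{const}$, $X$ tends to infinity with opposite signs at the two ends. Then $T$ agrees outside a compact set with a diffeomorphism in cross form. For any such diffeomorphism $T'$, the map $T^{-1}T'$ is isotopic to the identity with compact support.
\end{lemma}

In the annular case, agreement is understood for the chosen lifts.

\begin{proof}
Replacing $\zeta$ by $1-\zeta$ if needed, assume that $X$ increases from $-\infty$ to $+\infty$. By monotonicity near the ends, these limits are locally uniform in $y$. So $(X,y)$ is a diffeomorphism from the complement of a compact subset of $B$ onto the complement of a compact subset of $\Pi$. There, \eqref{e.cross} defines $\zeta$ and $\eta$, with $\zeta_x>0$.

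The derivative $\eta_y=\zeta_x\det DT$ has constant sign, which we may take to be positive. For fixed $x$ and $y\to\pm\infty$, the point $(x,\eta)$ tends to infinity in $B'$. So $\eta$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$.

After enlarging the compact set, we can extend $\zeta$ across it as a function with $\zeta_x>0$. This is clear locally in $y$, and the condition is convex, so a partition of unity in $y$ gives a global extension. We extend $\eta$ in the same way.

Compactly supported diffeomorphisms of the plane are isotopic to the identity with compact support \cite{Sm}. For the annulus, the only obstruction is a Dehn twist. It vanishes because the lift of $T^{-1}T'$ is the identity near both boundary lines.
\end{proof}

\subsection{Averaging}

\begin{lemma}\label{l.avg}
Let $\zeta:\Pi\to(0,1)$ be $C^1$, with $\zeta_x>0$. Let $w$ be a positive continuous function of $y\in Y$ such that $w|d\zeta|\to0$ at infinity in $\Pi$. For every $\varepsilon>0$, there is a $C^1$ function $\zeta':\Pi\to(0,1)$, equal to $\zeta$ outside a compact set, with $\zeta'_x>0$ and $w|d\zeta'|\le3\varepsilon$ everywhere.
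\end{lemma}

\begin{proof}
The set $K=\{w|d\zeta|\ge\varepsilon\}$ is compact. It meets each line $y=\mathrm{const}$ in a set of length at most some $D$. Let $m=\sup w|d\zeta|$, and choose $L>0$ with $mD/L\le\varepsilon$. Let $K_L$ be the compact set of points $(x,y)$ such that $(x+t,y)\in K$ for some $t\in[0,L]$. Choose a smooth compactly supported $\chi:\Pi\to[0,1]$, equal to $1$ on $K_L$, with $|d\chi|\le1/(2L)$. Define
\[
\zeta'(x,y)=\frac1L\int_0^L\zeta\bigl(x+t\chi(x,y),\,y\bigr)\,dt .
\]
Then $\zeta'=\zeta$ outside the support of $\chi$. Since $1+t\chi_x\ge1/2$, we have $\zeta'_x>0$. Since $w$ depends only on $y$,
\[
w|d\zeta'|(x,y)\le\frac32\cdot\frac1L\int_0^L(w|d\zeta|)\bigl(x+t\chi(x,y),y\bigr)\,dt .
\]
Outside $K_L$ the integrand is less than $\varepsilon$. On $K_L$ we have $\chi=1$, and the average is at most $\varepsilon+mD/L\le2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.band}]
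By Lemma~\ref{l.inf}(1), $T$ is $(\beta,\lambda)$-hyperbolic for $H^s,H^u$ outside a compact set, whatever $\beta$ and $\lambda$ are. In particular $DT\,\partial_\zeta$ is almost parallel to $\partial_x$ near infinity, so $\partial_\zeta X\ne0$ there. By Lemma~\ref{l.inf}(2), $|X|$ tends to infinity at both ends of each curve $y=\mathrm{const}$.

The two signs are opposite. For a strip, $X$ is monotone on the whole curve when $|y|$ is large, and the signs do not depend on $y$. For an annulus, the sign at each end is the same for all arcs transverse to the boundary, so this is the twisting condition. Thus Lemma~\ref{l.cross} applies, and we obtain functions $\zeta,\eta$ on $\Pi$.

In the orthonormal frames of the model metrics, a vector $u$ tangent to $\Pi$ represents the vector $(w\,d\zeta(u),dy(u))$ at the source. Its image is $(dx(u),w'd\eta(u))$. For $u=\partial_x$, hyperbolicity at infinity gives $w\zeta_x\to0$ and $w'\eta_x\to0$. For $u=\partial_y$, the same property of $T^{-1}$ gives $w\zeta_y\to0$ and $w'\eta_y\to0$.

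Apply Lemma~\ref{l.avg} to $\zeta$, and also to $\eta$ with $x$ and $y$ exchanged. The new functions, still denoted $\zeta,\eta$, define a diffeomorphism $T'$ which agrees with $T$ outside a compact set. They satisfy
\[
|w\,d\zeta(u)|\le3\varepsilon|u|,\qquad |w'd\eta(u)|\le3\varepsilon|u| .
\]
Suppose that the source vector makes an angle at least $\beta$ with $H^s$. Then $|dy(u)|\le C|w\,d\zeta(u)|\le C\varepsilon|u|$, with $C$ independent of $\varepsilon$. So the source vector has norm at most $C\varepsilon|u|$. For small $\varepsilon$, its image has norm at least $c|u|$ and makes an angle at most $C\varepsilon$ with $H^u$. The estimate for the inverse is symmetric.

Choose $\varepsilon$ so that the required inequalities hold with room to spare. Let $\psi$ be a smooth, compactly supported $C^1$-approximation of $T^{-1}T'$.
\end{proof}

\section{Necessity}

\begin{proof}[Proof of Theorem~\ref{t.main}(2)]
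The weak bundles of an Anosov flow in dimension three are $C^1$ \cite{HP,Ha}. They define a transverse pair which is preserved by $\Theta$. So every ring is foliated, and it remains to prove (b) when there are rings.

As in Lemmas~\ref{l.lam} and~\ref{l.rings}, $E^s$ and $E^u$ have finitely many closed leaves. The complement of $\dom\Theta^k$ is a closed union of leaves of $E^s$. By Lemma~\ref{l.rings}, only finitely many annuli occur as components of the sets $\dom\Theta^k$, $k\ge1$. These sets decrease. If (b) fails, some annulus $B$ is therefore a component of $\dom\Theta^k$ for all large $k$. For large $j$, the annulus $\Theta^j(B)$ is a component of $\im\Theta^j$, so its ends are cusps or closed leaves of $E^u$.

Suppose that one end is a closed leaf $\gamma$. Then $\gamma\subset\dom\Theta^k$ for all $k$, since a leaf of $E^s$ which meets $\gamma$ enters $\Theta^j(B)$. The iterates of $\gamma$ are closed leaves of $E^u$, so $\gamma$ is periodic. This contradicts the expansion of $E^u$.

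Hence $\Theta$ sends a cusp of $\Theta^j(B)$ to a cusp of $\Theta^{j+1}(B)$. Take a circle $\{h=\mathrm{const}\}$ deep in the first cusp. By Lemma~\ref{l.inf}(1), its image is a closed curve almost tangent to $E^u$, deep in the second cusp. But $h$ is strictly monotone along any such curve, a contradiction.
\end{proof}

\part{Consequences of Theorem~\ref{t.main}}

\section{Filled blocks}

\begin{proof}[Proof of Corollary~\ref{c.filled}]
Let $\Sigma$ be the image of $\partial P$ in $P/\varphi$, minus its periodic orbits. We use two facts from the definitions in \cite{Pa}. Since the block is filled, there are no rings, and both laminations accumulate on each cusp. Since $\varphi$ is strongly quasi-transverse, there are transverse line fields $E^s,E^u$ on $\Sigma$ tangent to the laminations. It is enough to correct these fields in the cusps.

By Lemma~\ref{l.lam}, deep in a cusp the tangent lines of the laminations extend to transverse fields $e^s,e^u$ which converge to the two limit directions. An arc of $\Ls$ followed by an arc of $\Lu$ forms a simple closed curve $\gamma$ around the cusp. Along $\gamma$, and hence near it, both $E^s$ and $e^s$ are transverse to $e^u$.

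The lines transverse to a given line form an affine space. So we can interpolate from $E^s$ to $e^s$ across a thin annulus around $\gamma$. The new $E^s$ is tangent to $\Ls$, is transverse to $\Lu$, and has the right limits. For the same reason, the tangent lines of $\Lu$ extend to a field $E^u$ transverse to $E^s$ and with the right limits.

Thus the glued flow is admissible, with $n_0=1$. Theorem~\ref{t.main} provides an isotopy $\psi_t$ supported in a compact subset of $\Sigma\setminus\Ls$. Composing the gluing map with $\psi_t$ moves the pair of laminations by an ambient isotopy, so strong quasi-transversality is preserved.
\end{proof}

\section{Traversed rings}

\begin{proof}[Proof of Theorem~\ref{t.traversed}]
If some regluing is Anosov, its weak bundles give a pair of class $C^1$. Its rings are twisted by Lemma~\ref{l.spiral}, and so are those of $Z$.

Conversely, assume both conditions. An essential simple closed curve missing both laminations would lie in a ring and avoid its traversing arc, which is impossible. An inessential one bounds a disc which contains no leaf. So the components of $\dom\Theta\cap\im\Theta$ are simply connected, and (b) holds with $n_0=2$, for every regluing. By $(*)$, a ring meets the image of a ring only in crossed tori.

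It remains to make a ring $A$ foliated when $A$ or $\Theta(A)$ has a cusp. All leaves of $E^u$ traverse $A$, because one does and none is closed. So $A$ has $C^1$ coordinates $(\zeta,y)$ in which $E^u=\ker dy$. Similarly, $\Theta(A)$ has coordinates $(x,\eta)$ in which $E^s=\ker dx$.

We shall repeatedly replace $E^s$ on a ring by $D\Theta^{-1}E^s$, or $E^u$ on its image by $D\Theta E^u$. The new field is continuous and has the right limits, by Lemma~\ref{l.inf}(1). It is uniquely integrable, because by Lemma~\ref{l.inf}(2) its leaves do not reach the boundary leaves in finite length. It is still tangent to the corresponding lamination.

\medskip\noindent\emph{Step 1: rings whose image has a cusp.}
Such an image meets no ring. Lemmas~\ref{l.inf} and~\ref{l.spiral} give the hypotheses of Lemma~\ref{l.cross} in the coordinates above. After a regluing, $D\Theta E^u$ is therefore transverse to $E^s$ on $\Theta(A)$. Replace $E^s$ on $A$ by $D\Theta^{-1}E^s$.

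\medskip\noindent\emph{Step 2: rings with a cusp and a relatively compact image.}
Such a ring meets no image. By Lemma~\ref{l.lyap}, the completion of $\Theta(A)$ has coordinates $(x,\eta)$ whose circles $\eta=\mathrm{const}$ are transverse to the current $E^s$. On $A$ we keep $E^u=\ker dy$. Lemma~\ref{l.cross} applies again.

We claim that $d\eta\to0$ at infinity in $\Pi$. First, $\eta_x$ is the slope of $D\Theta E^u$, which tends to $0$ by Lemma~\ref{l.inf}(1). Next, $E^u$ is $C^1$ up to $\partial\Sigma$. So in a cusp its leaves solve $dh/d\theta=\nu+R(h,\theta)$, with $\partial_hR=O(e^{-h})$. The derivative of their holonomy is then bounded above and below, and so is $|dy|_0$. Near infinity, $D\Theta^{-1}\partial_\eta$ is very long and almost tangent to $E^s$. Hence $dy$ is very large on it, and $\eta_y\to0$.

By Lemma~\ref{l.avg}, a regluing makes $\eta_x$ as small as we wish. Then $D\Theta E^u$ is close to the circles, and hence transverse to $E^s$. Replace $E^s$ on $A$ by $D\Theta^{-1}E^s$, and $E^u$ on $\Theta(A)$ by $D\Theta E^u$.

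\medskip\noindent\emph{Step 3.}
For each ring $A$ of Step 1, replace $E^u$ on $\Theta(A)$ by the image of the current $E^u$. It is transverse to $E^s$, since the two fields are transverse on $A$.

\medskip
We now have a transverse pair for which all the rings of Steps 1 and 2 are foliated. The other rings are twisted and relatively compact, and so are their images. The reglued flow is admissible, and Theorem~\ref{t.main} concludes the proof.
\end{proof}

\end{document}
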